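# Optimal Postselection for Agnostic Parameter Estimation with Large Spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin-$s$ probe carries quantum Fisher information $4s^2$ about a rotation angle if it is prepared in a cat state aligned with the rotation axis. Zhang and Yi recently considered an axis that lies in a known plane and is disclosed only after the rotation. They recovered $4s^2$ by postselection with probability $2/(2s+1)$. Here we find the best possible performance for this problem. We derive the exact trade-off between success probability and quantum Fisher information for every spin and every distribution of axes. For planar axes, one Dicke state without an ancilla is optimal at every success probability. It gives $4s^2$ with probability $2^{1-2s}\binom{2s}{\lfloor s\rfloor}\sim2/\sqrt{\pi s}$, and for large $s$ it gives 95% of $4s^2$ with probability $1/4$. When only the ancilla may be postselected, as in the earlier protocol, we again obtain the exact optimal probability, which behaves as $1/\sqrt{\pi s}$. Both probabilities exceed $2/(2s+1)$ for every $s\ge1$. For an arbitrary set of axes, we determine the optimal probability up to universal constants.

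## I. INTRODUCTION

Quantum metrology studies how precisely a parameter $\beta$ can be inferred from a probe that has undergone a unitary $e^{-i\beta H}$ [1]. The attainable precision is set by the quantum Fisher information (QFI) [2]. For a spin $s$ rotated about an axis $\boldsymbol n$, the largest QFI is $4s^2$. It requires a cat state along $\boldsymbol n$, so the axis must normally be known in advance.

For a qubit, entanglement with an ancilla removes this requirement [3,4]; Ref. [5] reviews such schemes. Zhang and Yi [6] extended the idea to dimension $m=2s+1$, with the axis confined to a plane and revealed after the rotation. Measuring the ancilla of a maximally entangled pair, they obtain the QFI $4s^2$ with probability $2/m$. They also treat other entangled states, for which the probability depends on the axis. They do not optimize the probability that can be guaranteed for all axes.

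Smaller values of the QFI are known to be available without postselection. The spin-$s$ singlet [7] and anticoherent states [8] give $4s(s+1)/3$ for every axis, and the recent butterfly echo protocol approaches this value up to a constant factor using scrambled states [9]. For integer $s$, the twin-Fock (Dicke) state gives $2s(s+1)$ for every axis in a plane [10,11]. Trade-offs between precision and success probability have been studied for a known generator [12–14], and we borrow from that work the use of filters that commute with the generator.

In this work we optimize the input state and the postselection together when the generator is not known at the time of preparation. We obtain the whole trade-off curve, and we show that in the model of Ref. [6] the optimal probability of reaching $4s^2$ is of order $s^{-1/2}$ rather than $s^{-1}$. This remains true if only the ancilla is measured. The main technical step is an inequality that orders all Dicke states with respect to every convex function of a transverse spin component.

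Section II defines the protocols and the figures of merit. Section III treats general postselection, and Sec. IV treats postselection on the ancilla alone. Section V concludes. Appendix A proves the ordering inequality, and Appendix B contains two supporting calculations.

## II. BASIC THEORY OF POSTSELECTED METROLOGY

The variance of an unbiased estimator built from $M$ runs is at least $1/(M\mathcal F)$, where $\mathcal F$ is the QFI [2]. For a pure state,

$$\mathcal F=4\left(\langle\partial_\beta\psi|\partial_\beta\psi\rangle-|\langle\psi|\partial_\beta\psi\rangle|^2\right).\tag{1}$$

This equals $4\,\mathrm{Var}(H)$ for the family $e^{-i\beta H}|\psi\rangle$. The QFI cannot increase when a subsystem is discarded.

We take $H_{\boldsymbol n}=\boldsymbol S\cdot\boldsymbol n$ and $U=e^{-i\beta H_{\boldsymbol n}}$, with $\hbar=1$. The eigenprojectors of $H_{\boldsymbol n}$ are $\Pi_\mu(\boldsymbol n)$, $\mu=-s,\dots,s$. The projector $C_{\boldsymbol n}=\Pi_s+\Pi_{-s}$ defines the subspace that contains the cat states. The Dicke states $|k\rangle$ are the eigenstates of $S_z$, with

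$$S_+|k\rangle=a_k|k+1\rangle,\qquad a_k=\sqrt{(s-k)(s+k+1)}.$$

We consider every protocol of the following form.

$t_0$: ⋆ The probe $A$ and an arbitrary ancilla $B$ are prepared in a state $|\Psi\rangle$ independent of $\boldsymbol n$ and $\beta$. Mixed states are included by enlarging $B$. The reduced state of the probe is $\rho$.

$t_1$: ⋆ $U$ acts once on $A$.

$t_2$: ⋆ The axis is disclosed, and an operation on $AB$ accepts or rejects the run. Its accepting Kraus operators $K_a$ obey $\sum_aK_a^\dagger K_a\le I$. They may depend on $\boldsymbol n$, but not on $\beta$.

$t_3$: ⋆ The accepted system is measured, with the label $a$ available.

Let $p(\boldsymbol n,\beta)$ be the acceptance probability and $\mathcal F(\boldsymbol n,\beta)$ the QFI of the accepted state. We average over a distribution $\nu$ of axes and over $\beta$ uniform in $[0,2\pi)$, and define

$$p=\overline{p(\boldsymbol n,\beta)},\qquad \mathcal F=\frac1p\,\overline{p(\boldsymbol n,\beta)\,\mathcal F(\boldsymbol n,\beta)}.\tag{2}$$

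Thus $\mathcal F$ is the mean QFI per accepted run. Its largest value at given $p>0$ is denoted by $\mathcal F_\star(p)$.

As in Ref. [6], the postselection uses no prior estimate of $\beta$. With an accurate estimate, a filter can amplify the QFI in a narrow window of angles [15], which is a different task.

The optimal protocols found below for the plane and the sphere have the same performance for all $\boldsymbol n$ and $\beta$. Since $\mathcal F_\star$ turns out to be nonincreasing, they are also optimal in the worst case.

## III. AGNOSTIC METROLOGY WITH LARGE SPINS UNDER GENERAL POSTSELECTION

We first bound the performance of an arbitrary protocol. For a fixed axis, the unnormalized accepted state has the purification

$$|v(\beta)\rangle=\sum_\mu e^{-i\beta\mu}|v_\mu\rangle,\qquad |v_\mu\rangle=\sum_aK_a\Pi_\mu|\Psi\rangle\otimes|a\rangle|a\rangle,\tag{3}$$

where one copy of $a$ is kept as the record. The weights $q_\mu=\|v_\mu\|^2$ satisfy

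$$0\le q_\mu\le w_\mu(\boldsymbol n)\equiv\mathrm{Tr}[\rho\,\Pi_\mu(\boldsymbol n)].\tag{4}$$

We have $p(\boldsymbol n,\beta)=\|v\|^2$. Applying Eq. (1) to $v/\|v\|$ gives

$$p(\boldsymbol n,\beta)\mathcal F(\boldsymbol n,\beta)\le4\left(\|\partial_\beta v\|^2-\frac{|\langle v|\partial_\beta v\rangle|^2}{\|v\|^2}\right)\le4\|\partial_\beta v\|^2.$$

The frequencies $\mu$ differ by integers, so the average over $\beta$ removes all cross terms:

$$p=\int d\nu\sum_\mu q_\mu,\qquad p\mathcal F\le4\int d\nu\sum_\mu\mu^2q_\mu.\tag{5}$$

Write $x_+=\max(x,0)$. For any $\lambda$, Eq. (4) gives $\mu^2q_\mu\le\lambda q_\mu+(\mu^2-\lambda)_+w_\mu$. Therefore

$$\frac{p\mathcal F}{4}\le L(\rho,\lambda)\equiv\lambda p+\mathrm{Tr}(\rho G_\lambda),\qquad G_\lambda=\int d\nu\,(H_{\boldsymbol n}^2-\lambda)_+.\tag{6}$$

Next we show that this bound can be reached. Suppose that $w_\mu(\boldsymbol n)=w_{-\mu}(\boldsymbol n)$ for all relevant axes, and consider the filter

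$$K=\sum_{|\mu|>\mu_c}\Pi_\mu(\boldsymbol n)+\sqrt\eta\sum_{|\mu|=\mu_c}\Pi_\mu(\boldsymbol n).\tag{7}$$

The threshold $\mu_c$ and the number $\eta\in[0,1]$ are chosen so that the mean acceptance probability is $p$. The filter commutes with $U$, so the accepted state is proportional to $UK|\Psi\rangle$. This state has $\langle H_{\boldsymbol n}\rangle=0$, and hence its QFI is $4\langle H_{\boldsymbol n}^2\rangle$. It follows that $p\mathcal F/4=L(\rho,\mu_c^2)$.

The function $L$ is continuous, linear in $\rho$ and convex in $\lambda\in[0,s^2]$. Both domains are compact and convex. By the minimax theorem [16], some state $\rho_\star$ satisfies $\min_\lambda L(\rho_\star,\lambda)=\min_\lambda\max_\rho L(\rho,\lambda)$.

Time reversal sends $\boldsymbol S$ to $-\boldsymbol S$ and leaves $G_\lambda$ unchanged. We may therefore average $\rho_\star$ with its time reverse, which makes the weights symmetric. Applying Eq. (7) to a purification of this state proves our first result.

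**Result 1.** *For every spin and every distribution of axes,*

$$\mathcal F_\star(p)=4\min_{0\le\lambda\le s^2}\left(\lambda+\frac{\|G_\lambda\|}{p}\right),\tag{8}$$

*where $\|\cdot\|$ is the operator norm.*

In particular, a state with symmetric weights that maximizes $\mathrm{Tr}(\rho G_\lambda)$ for all $\lambda$ is optimal at every $p$. Equation (5) also shows that

$$\mathcal F=4s^2\quad\Longrightarrow\quad q_\mu=0\ \text{ for }|\mu|<s,\qquad p\le\int d\nu\,\mathrm{Tr}(\rho C_{\boldsymbol n}),\tag{9}$$

where the first statement holds for $\nu$-almost every axis. We now evaluate Eq. (8) in two cases.

### A. Axes in a plane

This is the model of Ref. [6]. After relabeling the coordinates, $\boldsymbol n=(\cos\theta,\sin\theta,0)$, and we take $\theta$ uniform. Then $H_{\boldsymbol n}=e^{-i\theta S_z}S_xe^{i\theta S_z}$.

Averaging over $\theta$ makes $G_\lambda$ diagonal in the Dicke basis. Its eigenvalues are $\langle k|g_\lambda(S_x)|k\rangle$, where $g_\lambda(x)=(x^2-\lambda)_+$ is convex. Appendix A proves that, for every convex $g$,

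$$\langle k|g(S_x)|k\rangle\ \ge\ \langle k'|g(S_x)|k'\rangle\qquad\text{whenever }|k|\le|k'|.\tag{10}$$

Let $k_0=0$ for integer $s$ and $k_0=\frac12$ for half-integer $s$. By Eq. (10), $|k_0\rangle$ is a top eigenvector of $G_\lambda$ for every $\lambda$.

The parity $Z=e^{i\pi(S_z-k_0)}$ fixes $|k_0\rangle$ and anticommutes with $H_{\boldsymbol n}$, so the weights of this state are symmetric. They do not depend on $\theta$. With $h=\lfloor s\rfloor$, they are

$$w_{s-l}=\frac1{4^s}\binom{2s}{h}\binom{h}{\lfloor l/2\rfloor}^2\binom{2s}{l}^{-1},\qquad l=0,\dots,2s,\tag{11}$$

except that $w_{s-l}=0$ for odd $l$ when $s$ is an integer. This is a known beam-splitter distribution [17], rederived in Appendix B. Combining these facts with Result 1 gives the main result.

**Result 2.** *For planar axes, the state $|k_0\rangle$ followed by the filter (7) is optimal at every success probability, and no ancilla is needed. The optimum is*

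$$\mathcal F_\star(p)=4\mu_c^2+\frac4p\sum_{|\mu|>\mu_c}(\mu^2-\mu_c^2)\,w_\mu,\tag{12}$$

*where $\mu_c\in\{k_0,\dots,s\}$ obeys $\sum_{|\mu|>\mu_c}w_\mu\le p\le\sum_{|\mu|\ge\mu_c}w_\mu$. The largest probability of obtaining $4s^2$ is*

$$p_{\rm gen}=2w_s=\frac{2}{4^s}\binom{2s}{\lfloor s\rfloor}\sim\frac{2}{\sqrt{\pi s}}.\tag{13}$$

Equation (13) improves on $2/m$ by a factor that grows as $2\sqrt{s/\pi}$. At the other end of the curve, $\mathcal F_\star(1)=2[s(s+1)-k_0^2]$ is the known QFI of the Dicke state [10,11].

A fixed measurement extracts this information at every angle:

$t_0$: ⋆ Prepare $A$ in $|k_0\rangle$.

$t_1$: ⋆ The rotation produces $\cos(\beta H_{\boldsymbol n})|k_0\rangle-i\sin(\beta H_{\boldsymbol n})|k_0\rangle$.

$t_2$: ⋆ Once $\boldsymbol n$ is known, measure $|H_{\boldsymbol n}|$ projectively. Accept outcomes above $\mu_c$, and accept the outcome $\mu_c$ with probability $\eta$.

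$t_3$: ⋆ Measure $Z$.

The two terms at $t_1$ have $Z=+1$ and $Z=-1$, respectively. Given $|H_{\boldsymbol n}|=j$, the two parities therefore occur with probabilities $\cos^2(j\beta)$ and $\sin^2(j\beta)$. Their classical Fisher information is $4j^2$, understood as a limit where a probability vanishes. Averaging over the accepted $j$ reproduces Eq. (12).

The curve has a simple limit for large spins. For fixed $k$ we have $a_k/s\to1$. Each moment $\langle k_0|(S_x/s)^j|k_0\rangle$ thus tends to $2^{-j}$ times the number of closed walks of $j$ unit steps on the integers. These are the moments of $\cos\phi$ with $\phi$ uniform. Since $|\mu/s|\le1$, the variable $\mu/s$ converges in distribution to $\cos\phi$.

The functions $\|G_{xs^2}\|/s^2$ are 1-Lipschitz in $x\in[0,1]$, so they converge uniformly, and we may take the limit inside Eq. (8). The limiting minimum lies at $x=\cos^2(\pi p/2)$ and equals the mean of $\cos^2\phi$ over $0\le\phi\le\pi p/2$:

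$$\lim_{s\to\infty}\frac{\mathcal F_\star(p)}{4s^2}=\frac12\left(1+\frac{\sin\pi p}{\pi p}\right).\tag{14}$$

The ratio exceeds $0.95$ at $p=1/4$ and $0.99$ at $p=1/10$. A small loss of QFI therefore allows a success probability that does not decay with the spin.

### B. Axes on the whole sphere

If $\nu$ is uniform on the sphere, Schur's lemma makes $G_\lambda$ a multiple of the identity. The maximally entangled state has the symmetric weights $w_\mu=1/m$, so it is optimal at every $p$. Equation (12) holds with these weights. In particular,

$$\mathcal F_\star\!\left(\frac{2l}{m}\right)=\frac4l\sum_{j=0}^{l-1}(s-j)^2,\qquad\lim_{s\to\infty}\frac{\mathcal F_\star(p)}{4s^2}=1-p+\frac{p^2}{3},\tag{15}$$

for $l=1,\dots,\lfloor m/2\rfloor$. Equation (9) gives $p\le2/m$ when $\mathcal F=4s^2$. Thus the probability found in Ref. [6] is optimal for the sphere, although it is not optimal for the planar model studied there.

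At $p=1$ we recover the known value $4s(s+1)/3$ [7]. It can be reached at every angle even if the axis is never revealed. Let $B$ be a spin $s$, prepare the singlet, and measure the total spin $J$ after the rotation. Quantizing along $\boldsymbol n$, the amplitude of $|J,0\rangle$ is

$$c_J(\beta)=\sum_\mu e^{-i\beta\mu}\langle J,0|\mu,-\mu\rangle\langle\mu,-\mu|0,0\rangle,\tag{16}$$

which does not depend on $\boldsymbol n$. The product of Clebsch–Gordan coefficients is real and acquires the sign $(-1)^J$ under $\mu\to-\mu$. Hence $i^Jc_J$ is real, and the classical Fisher information is $4\sum_J|\partial_\beta c_J|^2=4s(s+1)/3$. This extends the qubit readout of Ref. [4] to all spins.

## IV. AGNOSTIC METROLOGY WITH LARGE SPINS UNDER ANCILLA POSTSELECTION

The filter (7) acts on the probe. We now impose the restriction of Ref. [6] that the decision is made by measuring the ancilla only, so that $K_a=I\otimes M_a$. The unnormalized accepted state of the probe is then $U\sigma_{\boldsymbol n}U^\dagger$, where

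$$0\le\sigma_{\boldsymbol n}\le\rho,\qquad q_\mu=\mathrm{Tr}(\sigma_{\boldsymbol n}\Pi_\mu).\tag{17}$$

Conversely, if $\sum_ip_i|\psi_i\rangle\langle\psi_i|\le\rho$, a measurement on a purifying ancilla can prepare each $|\psi_i\rangle$ with probability $p_i$ [18].

### A. The optimal entangled encoding state

Consider planar axes again, and let $b_l=4^{-s}\binom{2s}{l}$. The eigenvectors of $H_{\boldsymbol n}$ with eigenvalues $\pm s$ are $\sum_l(\pm1)^l\sqrt{b_l}\,e^{il\theta}|s-l\rangle$. Their normalized sum and difference are the cat states

$$|\chi_\epsilon\rangle=\sum_{l\equiv\epsilon}\sqrt{2b_l}\,e^{il\theta}|s-l\rangle,\qquad\epsilon=0,1,\tag{18}$$

where $l\equiv\epsilon$ means that $l$ has parity $\epsilon$. Define

$$\Lambda_\epsilon=\sum_{l\equiv\epsilon}\sqrt{2b_l},\qquad|u_\epsilon\rangle=\frac1{\Lambda_\epsilon}\sum_{l\equiv\epsilon}e^{il\theta}|s-l\rangle,\qquad Y_\theta=\sum_\epsilon|u_\epsilon\rangle\langle u_\epsilon|.\tag{19}$$

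The vectors $|u_\epsilon\rangle$ are modeled on the covariant phase measurement [19]. They satisfy $\langle u_\epsilon|\chi_{\epsilon'}\rangle=\delta_{\epsilon\epsilon'}$, so $C_{\boldsymbol n}Y_\theta C_{\boldsymbol n}=C_{\boldsymbol n}$.

If $\mathcal F=4s^2$, Eqs. (9) and (17) force $\sigma_{\boldsymbol n}=C_{\boldsymbol n}\sigma_{\boldsymbol n}C_{\boldsymbol n}$ for almost every $\theta$. Consequently,

$$\mathrm{Tr}\,\sigma_{\boldsymbol n}=\mathrm{Tr}(\sigma_{\boldsymbol n}Y_\theta)\le\mathrm{Tr}(\rho Y_\theta).\tag{20}$$

The average of $Y_\theta$ over $\theta$ is diagonal, with entries $\Lambda_0^{-2}$ and $\Lambda_1^{-2}$. Therefore $p\le\max_\epsilon\Lambda_\epsilon^{-2}$.

To attain this bound, choose the parity $\epsilon$ with the smaller $\Lambda_\epsilon$, and set $\xi_l^2=\sqrt{2b_l}/\Lambda_\epsilon$.

$t_0$: ⋆ Prepare $|\Psi\rangle=\sum_{l\equiv\epsilon}\xi_l\,|s-l\rangle_A|l\rangle_B$.

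$t_1$: ⋆ $U$ acts on $A$.

$t_2$: ⋆ Once $\theta$ is known, project $B$ onto $\sum_{l\equiv\epsilon}\xi_le^{-il\theta}|l\rangle_B$. On success, the unnormalized probe state is

$$U\sum_{l\equiv\epsilon}\xi_l^2e^{il\theta}|s-l\rangle=\Lambda_\epsilon^{-1}\,U|\chi_\epsilon\rangle.$$

$t_3$: ⋆ Measure $Z$ on $A$, which gives the Fisher information $4s^2$.

The projection succeeds with probability $\Lambda_\epsilon^{-2}$ for every $\theta$. With the asymptotics of Appendix B, we obtain the following.

**Result 3.** *For planar axes and postselection on the ancilla, the largest probability of obtaining the QFI $4s^2$ is*

$$p_{\rm anc}=\max_{\epsilon=0,1}\ 2^{2s-1}\left[\sum_{l\equiv\epsilon}\binom{2s}{l}^{1/2}\right]^{-2}\sim\frac1{\sqrt{\pi s}}.\tag{21}$$

*The optimum is over all input states, ancilla dimensions and ancilla measurements.*

The optimal state has Schmidt coefficients proportional to $\binom{2s}{l}^{1/4}$. Its Schmidt rank is at most $\lfloor s\rfloor+1$, about half that of the maximally entangled state.

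The improvement over Ref. [6] is strict for every $s\ge1$. By the Cauchy–Schwarz inequality, $\Lambda_\epsilon^2$ is at most the number of terms in its sum. For integer $s$ there are $s$ odd terms, so $p_{\rm anc}\ge1/s>2/m$. For half-integer $s\ge\frac32$ there are $m/2$ even terms, and the inequality is strict because $b_0\ne b_2$. Since $p_{\rm gen}\ge p_{\rm anc}$, the same conclusion holds for Eq. (13).

**TABLE I.** Probability of obtaining the QFI $4s^2$ for an axis in a plane.

| $s$ | $1$ | $3/2$ | $2$ | $3$ | large $s$ |
|---|---|---|---|---|---|
| $2/m$, Ref. [6] | $2/3$ | $1/2$ | $2/5$ | $2/7$ | $1/s$ |
| $p_{\rm anc}$ | $1$ | $4-2\sqrt3\approx0.54$ | $1/2$ | $88-16\sqrt{30}\approx0.36$ | $1/\sqrt{\pi s}$ |
| $p_{\rm gen}$ | $1$ | $3/4$ | $3/4$ | $5/8$ | $2/\sqrt{\pi s}$ |

### B. A fixed success probability

Equations (13) and (21) differ asymptotically by a factor of two. At a fixed $p$, however, the restriction to the ancilla costs nothing as $s\to\infty$.

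Choose an even integer $W$ with $W\to\infty$ and $W/s\to0$. Let $P$ project onto $|k_0\rangle,\dots,|k_0+W-1\rangle$, and prepare a maximally entangled state on this subspace.

On this subspace, $PH_{\boldsymbol n}P$ is unitarily equivalent to a tridiagonal matrix with zero diagonal. Its off-diagonal entries are $a_k/2=(s/2)[1+o(1)]$, uniformly in $k$. By Weyl's perturbation inequality, its eigenvalues are

$$x_j=s\left[\cos\frac{\pi j}{W+1}+o(1)\right],\qquad j=1,\dots,W,\tag{22}$$

uniformly in $j$. None of them vanishes, because $W$ is even and all $a_k$ involved are nonzero.

If $|e_j\rangle$ is the eigenvector for $x_j>0$, then $Z|e_j\rangle$ is the eigenvector for $-x_j$. The states $(|e_j\rangle\pm Z|e_j\rangle)/\sqrt2$, with $j\le W/2$, form an orthonormal basis of the subspace. Each has $\langle H_{\boldsymbol n}\rangle=0$ and $\langle H_{\boldsymbol n}^2\rangle\ge\langle(PH_{\boldsymbol n}P)^2\rangle=x_j^2$, so its QFI is at least $4x_j^2$.

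An ancilla measurement prepares each of these states with probability $1/W$. Accepting $j\le\lceil pW/2\rceil$ succeeds with probability at least $p$. The mean of $x_j^2/s^2$ over the accepted $j$ converges to the right-hand side of Eq. (14), which is also the upper bound.

### C. An arbitrary set of axes

The origin of the exponent $1/2$ becomes clear if the axis ranges over an arbitrary nonempty set $X$. Let $p_{\rm gen}(X)$ and $p_{\rm anc}(X)$ be the best probabilities of obtaining $4s^2$ that can be guaranteed for all $\boldsymbol n\in X$ and all $\beta$.

Put $r=2/\sqrt m$. Let $\boldsymbol n_1,\dots,\boldsymbol n_N$ be a largest subset of $X$ whose lines make pairwise angles greater than $2r$.

For a region $\Omega$ of the sphere, define

$$T(\Omega)=\frac m{4\pi}\int_\Omega\Pi_s(\boldsymbol n')\,d^2n'.\tag{23}$$

This positive operator is additive over disjoint regions and equals $I$ for the whole sphere. For the cap of angular radius $r$ about $\boldsymbol n$, it commutes with $H_{\boldsymbol n}$. Its eigenvalue on $\Pi_s(\boldsymbol n)$ is

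$$\frac m2\int_0^r\cos^{4s}\frac\alpha2\,\sin\alpha\,d\alpha=1-\cos^{2m}\frac r2\ \ge\ 1-e^{-1}\equiv\gamma.\tag{24}$$

Here we used $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$. The caps about $\boldsymbol n$ and $-\boldsymbol n$ are disjoint because $r<\pi/2$. Hence $T(\Omega)\ge\gamma C_{\boldsymbol n}$ whenever $\Omega$ contains both.

The $2N$ caps of radius $r$ about $\pm\boldsymbol n_i$ are disjoint, so $\gamma\sum_iC_{\boldsymbol n_i}\le I$. For any $\rho$, some $i$ then has $\mathrm{Tr}(\rho C_{\boldsymbol n_i})\le1/(\gamma N)$. Equation (9), applied to that axis, gives $p_{\rm gen}(X)\le1/(\gamma N)$.

For a lower bound, let $\Omega$ be the union of the caps of radius $3r$ about $\pm\boldsymbol n_i$. By maximality of the subset, $\Omega$ contains the caps of radius $r$ about $\pm\boldsymbol n$ for every $\boldsymbol n\in X$. A cap of radius $3r$ covers at most a fraction $9r^2/4$ of the sphere, so $\mathrm{Tr}\,T(\Omega)\le18N$.

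The state $\rho=T(\Omega)/\mathrm{Tr}\,T(\Omega)$ therefore obeys $\rho\ge\gamma C_{\boldsymbol n}/(18N)$ for all $\boldsymbol n\in X$. An ancilla measurement can prepare each of two orthogonal cat states with probability $\gamma/(18N)$, so $p_{\rm anc}(X)\ge\gamma/(9N)$. Inserting the value of $\gamma$ gives our last result.

**Result 4.** *For every spin and every nonempty set of axes,*

$$\frac1{15N}\le p_{\rm anc}(X)\le p_{\rm gen}(X)\le\frac{1.6}{N}.\tag{25}$$

For any fixed smooth curve of finite positive length, $N$ is of order $\sqrt s$. The same is true for a band of width $O(s^{-1/2})$ around the curve, so the $s^{-1/2}$ scaling does not require an exactly planar axis. For any fixed set with nonempty interior, $N$ is of order $s$.

## V. CONCLUSIONS

We have found the exact trade-off between success probability and QFI for a spin whose rotation axis is disclosed after the rotation. In the planar model of Ref. [6], the optimal probability of reaching $4s^2$ is asymptotically $2/\sqrt{\pi s}$ in general and $1/\sqrt{\pi s}$ with postselection on the ancilla. Both are given by closed formulas for every spin. Any fixed fraction of $4s^2$ smaller than one can be obtained with a probability bounded away from zero. For an axis anywhere on the sphere, $2/(2s+1)$ cannot be improved.

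By Eq. (8), $p\mathcal F_\star(p)$ is largest at $p=1$, in agreement with the general limits on postselection [14]. Filtering is therefore useful when final measurements, rather than rotations, are the scarce resource.

Our analysis assumes noiseless operations and one use of the rotation per run. For postselection on the ancilla, we have determined the optimal probability at $\mathcal F=4s^2$ and the large-spin curve. The intermediate part of that curve at finite $s$ remains open.

## APPENDIX A: ORDERING OF THE DICKE STATES

We prove Eq. (10). Let $R|k\rangle=|-k\rangle$. Since $a_{-k-1}=a_k$, the reflection $R$ commutes with $S_x$, and it anticommutes with $S_z$. The expectation value in Eq. (10) is thus even in $k$. It suffices to compare $k$ with $k+1$ for $0\le k<s$.

Define $f$ on $\{-s,\dots,s\}$ by $f(-s)=0$ and

$$f(\mu)+f(\mu+1)=g(\mu+1)-g(\mu).\tag{A1}$$

Convexity of $g$ gives

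$$f(\mu+2)-f(\mu)=g(\mu+2)-2g(\mu+1)+g(\mu)\ge0.\tag{A2}$$

In the eigenbasis $|\mu\rangle_x$ of $S_x$, the operators $S_y$ and $S_z$ connect only neighboring eigenvalues. The relation $S_z=i[S_y,S_x]$ gives ${}_x\langle\mu'|S_z|\mu\rangle_x=i(\mu-\mu')\,{}_x\langle\mu'|S_y|\mu\rangle_x$. Comparing matrix elements and using Eq. (A1), we find

$$[S_+,g(S_x)]=i[S_y,g(S_x)]=S_zf(S_x)+f(S_x)S_z.\tag{A3}$$

The element of this identity between $\langle k+1|$ and $|k\rangle$ is

$$a_k\big[\langle k|g(S_x)|k\rangle-\langle k+1|g(S_x)|k+1\rangle\big]=(2k+1)\langle k+1|f(S_x)|k\rangle.\tag{A4}$$

It remains to show that the right-hand side is nonnegative.

The spectrum of $S_x$ is nondegenerate, so each $|\mu\rangle_x$ is an eigenvector of $R$. The eigenvalue of $R$ alternates with $\mu$, because $S_z$ anticommutes with $R$ and has a nonzero element between each pair of neighbors. Within either eigenspace of $R$, the eigenvalues of $S_x$ are therefore spaced by two, and $f$ is nondecreasing on them by Eq. (A2). We can thus write

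$$f(S_x)=\alpha I+\alpha'R+\sum_i t_iQ_i,\qquad t_i\ge0.\tag{A5}$$

Here each $Q_i$ projects onto the eigenvectors with the largest few eigenvalues of $S_x$ within one eigenspace of $R$. For $k\ge0$, neither $I$ nor $R$ connects $|k\rangle$ with $|k+1\rangle$.

Let $Q$ be one of the $Q_i$. Define $D|j\rangle=|j\rangle$ for $|j|\le k$ and $D|j\rangle=-|j\rangle$ otherwise. Since $D$ commutes with $R$, the operator $DQD$ is a projector of the same rank inside the same eigenspace of $R$.

Ky Fan's principle [20] states that, among projectors of a given rank, the trace against a Hermitian operator is maximized by the projector onto its top eigenvectors. Applied within that eigenspace, it gives

$$\mathrm{Tr}\big[Q\,(S_x-DS_xD)\big]\ge0.\tag{A6}$$

Conjugation by $D$ changes the sign of only two couplings, so

$$S_x-DS_xD=a_k\big(|k+1\rangle\langle k|+|-k-1\rangle\langle-k|+\text{H.c.}\big).\tag{A7}$$

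The matrix $Q$ is real, symmetric and commutes with $R$. Equation (A6) therefore reads $4a_k\langle k+1|Q|k\rangle\ge0$. Together with Eqs. (A4) and (A5), this proves Eq. (10). ∎

## APPENDIX B: WEIGHTS AND ASYMPTOTICS

Represent $|k\rangle$ by the polynomial $u^{s+k}v^{s-k}/\sqrt{(s+k)!\,(s-k)!}$. The eigenvectors of $S_x$ have the same form in the variables $(u\pm v)/\sqrt2$. Expanding one basis in the other gives

$$|{}_x\langle s-l|k\rangle|^2=4^{-s}\binom{2s}{s+k}\binom{2s}{l}^{-1}\kappa_l^2,\tag{B1}$$

where $\kappa_l$ is the coefficient of $z^l$ in $(1+z)^{s+k}(1-z)^{s-k}$. For $k=k_0$, this polynomial is $(1-z^2)^h$ for integer $s$ and $(1+z)(1-z^2)^h$ for half-integer $s$. Equation (11) follows.

For the asymptotics, write $b(k)=4^{-s}\binom{2s}{s-k}$. Stirling's formula gives

$$b(k)=(\pi s)^{-1/2}e^{-k^2/s}[1+o(1)],$$

uniformly for $k/\sqrt s$ in any bounded interval. This yields the asymptotic form of Eq. (13).

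To control the tails, note that for $k\ge0$,

$$\frac{b(k+1)}{b(k)}=\frac{1-(2k+1)/m}{1+(2k+1)/m}\le e^{-2(2k+1)/m}.$$

Hence $b(k)\le b(k_0)e^{-2(k^2-k_0^2)/m}$ for all $k$. Dominated convergence then applies to the sum $\Lambda_\epsilon$, whose terms are spaced by two:

$$\Lambda_\epsilon\sim\frac12\,\sqrt2\,(\pi s)^{-1/4}\int_{-\infty}^{\infty}e^{-k^2/2s}\,dk=(\pi s)^{1/4}.\tag{B2}$$

This holds for both parities and gives the asymptotic form of Eq. (21).
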